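# Global uniqueness and stability in acousto-electric tomography from a single internal measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuchment and Steinhauer proved that the linearized problem of acousto-electric tomography with several boundary voltages is generically injective. We consider the nonlinear problem with only one voltage. This problem is hyperbolic, and it degenerates at the critical points of the potential, which cannot be avoided in dimensions three and higher. It is shown that, in every dimension, one power density determines a conductivity known near the boundary, globally and with Hölder stability. For conductivities of Gevrey order below $3/2$, this holds for every non-constant voltage, with no condition on the critical points. For $C^\infty$ conductivities, it holds for every non-constant voltage in the plane, and for a generic one in higher dimensions. A version with boundary Cauchy data gives every Hölder exponent below $1$. Some regularity is necessary: every smooth conductivity shares its data with bounded measurable conductivities arbitrarily close to it.

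## Introduction

In *acousto-electric tomography* (AET), one applies a voltage to the boundary of a body, perturbs the body by ultrasound, and extracts from electrical measurements the power density $e^\sigma|\nabla u|^2$ at every interior point [5, 15]. Here $u$ is the potential and $\sigma$ is the log-conductivity to be recovered.

Kuchment and Steinhauer [17] explained the stability of this procedure by the ellipticity of its linearization (see also [8]). In [18] they proved that the linearization is generically injective, using two voltages in the plane and at least four in three dimensions. They also asked whether so many measurements are needed. For the nonlinear problem, the reconstructions of [9, 10] use at least $n$ potentials whose gradients span $\mathbb R^n$. Such families can be produced by genericity arguments [2].

One unknown function, however, ought to be determined by one measured function, and this is how the problem was originally posed [5]. For the functional $e^\sigma|\nabla u|^p$ with $p\le1$, one measurement leads to a convex variational problem (see [19, 21]). For $p>1$, and so for AET, it leads to a quasilinear wave equation in which $u$ itself plays the role of time. The closest earlier work is by Bal [7]. Assuming that $|\nabla u|$ is bounded below, he proved uniqueness and stability in the domain of influence of the space-like part of the boundary. He obtained global results for annular geometries without critical points, and for voltages built from complex geometrical optics solutions. General results on a single random experiment [3] concern finite-dimensional classes of unknowns.

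The main obstacle to a global theorem is that the wave equation breaks down where $\nabla u=0$. When $n\ge3$, such points occur for an open set of conductivities, whichever voltage is fixed [1]. Thus no genericity assumption on the conductivity removes them.

Our goal is to pass through these points. Away from them we use Bal's hyperbolic equation and an energy estimate. Near them we use the fact that $u$ also solves an elliptic equation. It therefore takes substantially smaller values in a nearby ball, which lies in the "past" and from which one can extrapolate. Both kinds of steps amplify errors, so the point is to count them. For arbitrary critical sets this is done with Yomdin's quantitative Sard theorem [23].

The results are stated in Section 1, and known tools are collected in Section 2. Section 3 contains the proof of uniqueness and stability (Theorems 1 and 2). Genericity (Theorem 3) is treated in Section 4, and non-uniqueness for measurable conductivities (Theorem 4) in Section 5. The proofs of technical lemmas are given in Section 6. Section 7 contains final remarks, including the case that remains open.

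## 1. The inverse conductivity problem with one internal functional

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth bounded connected domain with outer normal $\nu$. Fix $p>1$ and a non-constant $f\in C^\infty(\partial\Omega)$. Coefficients and solutions are real-valued. Let $u$ solve

$$\nabla\cdot(e^\sigma\nabla u)=0\ \text{ in }\Omega,\qquad u|_{\partial\Omega}=f. \tag{1}$$

As in [18], we write the internal data in the form

$$F(\sigma)=e^{2\sigma/p}|\nabla u|^2 . \tag{2}$$

AET corresponds to $p=2$. For a second log-conductivity $\tilde\sigma$, we denote by $\tilde u$ the potential with the same voltage $f$. We put $F=F(\sigma)$, $\tilde F=F(\tilde\sigma)$, and $v=\tilde u-u$.

**Definition 1.**

- A critical point $z\in\Omega$ of $u$ is **simple** if the lowest non-zero homogeneous term $P$ of the Taylor series of $u-u(z)$ at $z$ satisfies $\nabla P(y)\ne0$ for $y\neq0$. Non-degenerate critical points are simple, and simple ones are isolated.
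- A family of functions is **bounded in the Gevrey class** $G^s(\Omega)$ if, for each compact subset of $\Omega$, there is $M$ such that all members satisfy $|\partial^\alpha w|\le M^{|\alpha|+1}(\alpha!)^s$ on that subset, for all $\alpha$.

For $s>1$, the class $G^s$ contains cutoff functions and partitions of unity, so analytic continuation is not available in it.

Let $\mathcal B$ be a bounded subset of $C^\infty(\overline\Omega)$ containing $\sigma$. Let $K\subset\overline\Omega$ be a compact set, on which the conductivity is unknown. We will assume **one** of the following:

- **(G)** $\mathcal B$ is bounded in $G^s(\Omega)$ for some $1<s<3/2$.
- **(S)** All critical points of $u$ in $K\cap\Omega$ are simple.

Condition (G) says nothing about critical points or about $f$. Condition (S) involves only the true conductivity $\sigma$.

Our first theorem concerns conductivities known near the boundary, as in [18].

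**Theorem 1.** *Let $K\subset\Omega$, let $\Omega\setminus K$ be connected, and assume (G) or (S).*

1. *There are $C,\theta>0$ such that*
$$\|\tilde\sigma-\sigma\|_{L^\infty(\Omega)}\le C\,\|F(\tilde\sigma)-F(\sigma)\|_{L^\infty(\Omega)}^{\theta}$$
*for all $\tilde\sigma\in\mathcal B$ that equal $\sigma$ outside $K$. In particular, $F(\tilde\sigma)=F(\sigma)$ implies $\tilde\sigma=\sigma$.*
2. *The derivative $dF$ at $\sigma$ is injective on smooth perturbations supported in $K$ (on those of class $G^s$, in case (G)).*

There is no assumption that $\tilde\sigma$ is close to $\sigma$. The second theorem concerns the data used in [7], and does not require the conductivity to be known in any boundary layer.

**Theorem 2.** *Let $K=\overline\Omega$, let $\nabla u\ne0$ on $\partial\Omega$, and assume (G) or (S). For every $j\ge0$ and every $0<\theta<1$, there is $C$ such that, for all $\tilde\sigma\in\mathcal B$,*

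$$\|\tilde\sigma-\sigma\|_{C^j(\overline\Omega)}\le C\Big(\|F(\tilde\sigma)-F(\sigma)\|_{L^1(\Omega)}+\|\partial_\nu\tilde u-\partial_\nu u\|_{L^1(\partial\Omega)}\Big)^{\theta}.$$

Condition (S) is typically satisfied.

**Theorem 3.**

1. *If $n=2$, then (S) always holds.*
2. *Fix $\sigma\in C^\infty(\overline\Omega)$. For an open dense set of $f\in C^\infty(\partial\Omega)$, all critical points of $u$ are non-degenerate and none lies on $\partial\Omega$. A random voltage $f=\sum a_j\phi_j$ belongs to this set almost surely, provided that the $\phi_j$ span a dense subspace of $C^\infty(\partial\Omega)$, the $a_j$ are independent and have densities, and the series converges almost surely in $C^\infty$.*
3. *Fix a non-constant $f$, and let $K=\overline{\Omega'}$ for a smooth region $\Omega'\Subset\Omega$. Among smooth $\sigma$ with given values outside $K$, condition (S) holds on an open dense set.*

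In each of these cases, Theorem 1 distinguishes $\sigma$ from *all* other smooth conductivities with the same values outside $K$, and not only from generic ones.

Finally, some regularity of $\tilde\sigma$ is necessary, even in the absence of critical points.

**Theorem 4.** *Let $p=2$, $\sigma\in C^\infty(\overline\Omega)$, and $\varepsilon>0$, and let $V\Subset\Omega$ be open and non-empty. There is $\tilde\sigma\in L^\infty(\Omega)$ with $0<\|\tilde\sigma-\sigma\|_{L^\infty}\le\varepsilon$, such that $\tilde\sigma=\sigma$ and $\tilde u=u$ outside $V$, and $F(\tilde\sigma)=F(\sigma)$ almost everywhere in $\Omega$.*

## 2. Preliminaries

We list the known results that will be used.

**Lemma 1** (regularity; see [14] for the Gevrey part). *As $\tilde\sigma$ ranges over $\mathcal B$, the potentials $\tilde u$ are bounded in $C^\infty(\overline\Omega)$. Under (G), they are also bounded in $G^s(\Omega)$. The same regularity holds for the inhomogeneous equation with a right-hand side of the corresponding class.*

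We will also use interpolation. On a bounded subset of $C^\infty(\overline\Omega)$ or $C^\infty(\partial\Omega)$, one has $\|w\|_{C^j}\le C_{j,\theta}\|w\|_{L^1}^\theta$ for all $j$ and all $0<\theta<1$.

**Lemma 2** (unique continuation [4, 6]). *Let $\nabla\cdot(e^\sigma\nabla w)=0$ in a connected open set $U\subset\Omega$.*

1. *If $w$ vanishes to infinite order at a point, then $w=0$.*
2. *Suppose that $U$ contains a boundary layer of $\Omega$, that $|w|\le M$, and that $w$ is smooth up to $\partial\Omega$. Let $w=0$ and $|\partial_\nu w|\le\varepsilon\le 1$ on a non-empty open set $\Sigma\subset\partial\Omega$. Then $|w|\le C\varepsilon^{\theta_0}$ on each compact subset of $U$. Here $C,\theta_0>0$ depend only on that subset and on $U,\Sigma,\sigma,M$.*

**Lemma 3** (Yomdin [23, 24]). *Let $u$ be smooth near a compact set $K\subset\mathbb R^n$, and let $\epsilon,\gamma_0>0$. For $0<\gamma\le\gamma_0$, the set $u(\{x\in K:|\nabla u(x)|\le\gamma\})$ can be covered by $C\gamma^{-\epsilon}$ intervals of length $\gamma$, with $C$ independent of $\gamma$.*

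For a polynomial of degree $l$ on the unit cube, Yomdin's theorem says that $C(n,l)$ intervals suffice. The stated form follows by using Taylor polynomials of degree $l>n/\epsilon$ on cubes of side $\gamma^{1/l}$.

We write $B(x,r)$ for an open real ball, and $\Delta(x,r)\subset\mathbb C^n$ for a closed polydisc.

**Lemma 4** (extrapolation). *Let $B'\subset B(x,r)$ be a ball of radius $c_0r$.*

1. *For every $k\ge1$, there is $C=C(n,k,c_0)$ such that*
$$\sup_{B(x,r)}|w|\le C\big(r^{-n/2}\|w\|_{L^2(B')}+r^k\|w\|_{C^k(B(x,r))}\big).$$
2. *There is $\vartheta=\vartheta(n,c_0)\in(0,1)$ with the following property. Let a polynomial $T$ satisfy $|T|\le A$ on $\Delta(x,2r)$, and $|T|\le\mu\le A$ on an axis-parallel cube of side $c_0r/\sqrt n$ in $B'$. Then $|T|\le\mu^\vartheta A^{1-\vartheta}$ on $\Delta(x,r)$.*

The first statement follows from Taylor's formula and the equivalence of norms on polynomials of degree less than $k$. The second is the two-constants theorem for a disc slit along a segment, applied in one variable at a time.

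## 3. Global uniqueness and stability

Theorems 1 and 2 are both consequences of the following estimate.

**Theorem 5.** *Let $\nabla u\neq0$ on $K\cap\partial\Omega$, and assume (G) or (S). For every $0<\theta<1$ there is $C$ such that, whenever $\tilde\sigma\in\mathcal B$ and $\delta>0$ satisfy*

$$\|\tilde F-F\|_{C^1(\overline\Omega)}\le\delta,\qquad |\nabla v|\le\delta\ \text{ on }\partial\Omega\cup(\Omega\setminus K), \tag{3}$$

*one has $\sup_K|\tilde\sigma-\sigma|\le C\delta^\theta$.*

We first derive the nonlinear statements of Section 1 from it.

*Proof of Theorem 2.* On $\partial\Omega$ we have $\nabla v=(\partial_\nu v)\nu$. Apply Theorem 5 with $K=\overline\Omega$, and use interpolation both for the data and for $\tilde\sigma-\sigma$. ∎

*Proof of Theorem 1, part 1.* Put $\varepsilon=\|\tilde F-F\|_{L^\infty}$, which we may assume to be small. On $\partial\Omega$,

$$\tilde F-F=e^{2\sigma/p}\,\partial_\nu v\;\partial_\nu(u+\tilde u).$$

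At a maximum point of $f$, Hopf's lemma gives $\partial_\nu u>0$, while $\partial_\nu\tilde u\ge0$. By Lemma 1, $\partial_\nu(u+\tilde u)\ge c>0$ on a boundary neighborhood $\Sigma$ of this point, with $c$ and $\Sigma$ independent of $\tilde\sigma$. Hence $|\partial_\nu v|\le C\varepsilon$ on $\Sigma$.

Choose compact sets $K_1,K_2\subset\Omega$ with $K\subset\operatorname{int}K_1$ and $K_1\subset\operatorname{int}K_2$. In case (S), take $K_2$ so close to $K$ that it contains no new critical points.

The function $v$ solves $\nabla\cdot(e^\sigma\nabla v)=0$ in $\Omega\setminus K$ and vanishes on $\partial\Omega$. Lemma 2 gives $|v|\le C\varepsilon^{\theta_0}$ on $\partial K_1$. The maximum principle extends this bound to $\Omega\setminus K_1$. Schauder estimates then give $|\nabla v|\le C\varepsilon^{\theta_0}$ on $\overline\Omega\setminus K_2$. By interpolation, $\|\tilde F-F\|_{C^1}\le C\varepsilon^{1/2}$. It remains to apply Theorem 5 with $K_2$ in place of $K$. ∎

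We now prove Theorem 5. It suffices to consider small $\delta$. Constants $C,c>0$ may depend on $\Omega,p,\sigma,f,K,\mathcal B$, but not on $\tilde\sigma$, $\delta$, or the point and scale under consideration. Subscripts indicate further dependence.

### 3.1. Good and bad points

Extend $u$ smoothly to $\mathbb R^n$. Since $\nabla u\ne0$ on $K\cap\partial\Omega$, there is $r_1\in(0,1)$ with the following property. If

$$K_0=\{x\in K:\operatorname{dist}(x,\partial\Omega)\ge2r_1\},$$

then $|\nabla u|\ge c$ on $B(x,r_1)$ for all $x\in K\setminus K_0$.

**Lemma 5.** *There are an integer $m\ge2$ and numbers $c_0>0$, $r_0\in(0,r_1]$ such that, for $x\in K_0$ and $0<r\le r_0$,*

$$\omega(x,r):=\sum_{j=1}^m r^j|\nabla^ju(x)|\ge c_0r^m .$$

*Moreover, $B(x,r)$ contains a ball of radius $c_0r$ on which*

$$u\le u(x)-c_0\,\omega(x,r),\qquad |\nabla u|\ge c_0r^{m-1}.$$

The proof is given in Section 6.

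Where $\nabla u\ne0$, put

$$\mathbf e=\frac{\nabla u}{|\nabla u|},\qquad G=p\,\mathbf e\otimes\mathbf e-I,\qquad \Box w=G:\nabla^2w .$$

Since $p>1$, this is a wave operator with time direction $\mathbf e$. Its energy current is

$$Q=2(\mathbf e\cdot\nabla v)\,G\nabla v-(G\nabla v\cdot\nabla v)\,\mathbf e .$$

Direct calculation gives $|Q|\le C|\nabla v|^2$ and

$$\nabla\cdot Q=2(\mathbf e\cdot\nabla v)\Box v+O(|\nabla\mathbf e|\,|\nabla v|^2). \tag{4}$$

Also, $Q\cdot\mathbf e=|\nabla v|^2+(p-2)(\mathbf e\cdot\nabla v)^2\ge\min(1,p-1)|\nabla v|^2$. We can therefore fix $\kappa=\kappa(p)\in(0,1)$ such that

$$Q\cdot\xi\ge\kappa|\nabla v|^2\quad\text{whenever }|\xi-\mathbf e|\le2\kappa . \tag{5}$$

**Definition 2.** Let $R(x)$ be the largest $r\in[0,r_0]$ such that

$$|\nabla u(y)-\nabla u(y')|\le\tfrac\kappa8|\nabla u(y'')|\quad\text{for all }y,y',y''\in B(x,r).$$

Given a small $\eta>0$, a point $x\in K$ is **good** if $R(x)\ge\eta$, and **bad** otherwise.

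The defining property passes to smaller balls, so $R$ is $1$-Lipschitz.

**Lemma 6.** *Let $\eta$ be sufficiently small.*

1. *If $x$ is good, then $|\nabla u|\ge c\eta^{m-1}$ on $B(x,R(x))$.*
2. *If $x$ is bad, then $x\in K_0$ and $\omega(x,\sqrt\eta)\ge c|\nabla u(x)|$.*

This lemma is also proved in Section 6. From now on, $\eta$ is small and $\delta\le\eta^{2m}$. The next lemma reduces the nonlinear problem to a linear inequality, without any smallness assumption on $v$.

**Lemma 7.** *Let $x$ be good and $R=R(x)$. On $\Omega\cap B(x,R/2)$,*

$$|\nabla\mathbf e|\le C/R,\qquad |\Box v|\le C\big(R^{-1}|\nabla v|+\delta\eta^{-4m}\big). \tag{6}$$

*Proof.* Put $g=|\nabla u(x)|$. By Lemma 6, $F\ge2\eta^{2m}\ge2\delta$ on $\Omega\cap B(x,R)$. Thus $F/2\le\tilde F\le2F$ there, and both $|\nabla u|$ and $|\nabla\tilde u|$ are comparable to $g$. It follows that

$$|\nabla^2u|+|\nabla^2\tilde u|\le Cg/R\quad\text{on }\Omega\cap B(x,R/2).$$

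Indeed, for $x\in K_0$ this is the interior Schauder estimate. For $x\notin K_0$ it follows from Lemma 1, since $g\ge c$. In particular, $|\nabla\mathbf e|+|\nabla\log F|\le C/R$.

Differentiate $\log F$ along $\nabla u$ and use $\nabla\sigma\cdot\nabla u=-\Delta u$. This gives the equation studied in [7]:

$$G:\nabla^2u=\tfrac p2\,\nabla\log F\cdot\nabla u .$$

The same equation holds with tildes. Subtracting, we obtain

$$\Box v=(G-\tilde G):\nabla^2\tilde u+\tfrac p2\nabla\log F\cdot\nabla v+\tfrac p2\nabla\log(\tilde F/F)\cdot\nabla\tilde u .$$

Finally, $|G-\tilde G|\le C|\nabla v|/g$ and $|\nabla\log(\tilde F/F)|\le C\delta/F^2\le C\delta\eta^{-4m}$. ∎

### 3.2. Chains

For $x\in K$, put

$$B_x=B\big(x,\tfrac{\kappa}{32}\max(R(x),\eta)\big),\qquad N(x)=\|\nabla v\|_{L^2(\Omega\cap B_x)}+\delta\eta^{-4m}.$$

Let $W(t)$ be the supremum of $N(x)$ over $x\in K$ with $u(x)\le t$. If there is no such $x$, put $W(t)=\delta\eta^{-4m}$. The set $K\cap\{u\le t\}$ is covered by $C\eta^{-n}$ balls $B_x$ centered in it. Together with (3), this gives

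$$\|\nabla v\|_{L^2(\Omega\cap\{u\le t\})}\le C\eta^{-n}W(t). \tag{7}$$

Define the **step** at $x$ by

$$h(x)=\begin{cases}\frac{\kappa}{16}R(x)|\nabla u(x)|,&x\text{ good},\\[2pt] c_0\,\omega(x,\sqrt\eta),&x\text{ bad}.\end{cases}$$

The next two lemmas, proved in Section 6, bound $N(x)$ by the values of $N$ at least one step earlier.

**Lemma 8.** *If $x$ is good, then $N(x)\le C\,W(u(x)-h(x))$.*

**Lemma 9.** *Let $x$ be bad, and let $\delta$ be sufficiently small.*

1. *If $\eta=\delta^{2/k}$ with a fixed integer $k\ge4m$, then*
$$N(x)\le C_k\,\eta^{-2n}\,W(u(x)-h(x)).$$
2. *Assume (G) and fix $a$ with $2(s-1)<a<1$. Let $L=\log(1/\delta)$ and $\eta=L^{-a}$. Then, for some $b\in(0,1)$ independent of $\delta$, $x$ and $\tilde\sigma$,*
$$N(x)\le\exp(CL^{1-b})\,W(u(x)-h(x)).$$

The assumption $s<3/2$ is needed only for such an $a$ to exist.

Call a sequence $x_0,x_1,\dots$ in $K$ a **chain** if $u(x_{i+1})\le u(x_i)-h(x_i)$ for all $i$. Chains are finite, since $h\ge c\eta^m$.

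Denote by $A(x)\ge1$ the factor in front of $W$ in Lemma 8 or 9. Start from any $x_0\in K$. Given $x_i$, choose $x_{i+1}\in K$ with

$$u(x_{i+1})\le u(x_i)-h(x_i),\qquad N(x_{i+1})\ge\tfrac12W(u(x_i)-h(x_i)).$$

Stop when no point of $K$ satisfies the first inequality. The resulting chain satisfies

$$N(x_0)\le\delta\eta^{-4m}\prod_i 2A(x_i). \tag{8}$$

Thus everything depends on the number of good and bad points in a chain.

### 3.3. The case of simple critical points

**Lemma 10.** *Under (S), a chain has at most $C\log(1/\eta)$ good points and at most $C$ bad points.*

*Proof.* There are finitely many critical points in $K$. Let $z$ be one of them, and let $j\le m$ be the degree of its polynomial $P$. For $x$ near $z$, with $\ell=|x-z|$,

$$|u(x)-u(z)|\le C\ell^j,\qquad |\nabla u(x)|\ge c\ell^{j-1},\qquad|\nabla^2u(x)|\le C\ell^{j-2}.$$

Hence $c\ell\le R(x)\le\ell$.

Outside these neighborhoods, all points are good and $h\ge c$. So a chain has at most $C$ points there.

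Good points near $z$ have $\ell\ge\eta$, so they lie in $C\log(1/\eta)$ dyadic annuli. In the annulus $\ell\sim2^{-i}$, the values of $u$ lie in an interval of length $C2^{-ij}$, while $h\ge c2^{-ij}$. Each annulus thus contains at most $C$ good points of the chain.

Bad points near $z$ have $\ell\le C\eta$. For them,

$$|u(x)-u(z)|\le C\eta^j,\qquad h(x)\ge c_0\eta^{j/2}|\nabla^ju(x)|\ge c\eta^{j/2}.$$

For small $\eta$, a chain therefore contains at most one of them. ∎

Take $\eta=\delta^{2/k}$ with $k\geq 4m$. By (7), (8) and Lemmas 8–10,

$$\|\nabla v\|_{L^2(\Omega)}\le C_k\,\delta\,\eta^{-C}=C_k\,\delta^{1-2C/k},$$

where $C$ does not depend on $k$. Since $k$ is arbitrary,

$$\|\nabla v\|_{L^2(\Omega)}\le C_\theta\,\delta^\theta\quad\text{for every }\theta\in(0,1). \tag{9}$$

### 3.4. The case of arbitrary critical points

**Lemma 11.** *For every $\epsilon>0$, with no assumption on the critical points, a chain has at most $C_\epsilon\eta^{-1-\epsilon}$ good points and at most $C_\epsilon\eta^{-\epsilon}$ bad points.*

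*Proof.* Put $g(x)=\max(|\nabla u(x)|,\eta^m)$. By Lemmas 5 and 6,

$$h(x)\ge c\eta\,g(x)\ \text{ at good points},\qquad h(x)\ge c\,g(x)\ \text{ at bad points}.$$

Split the chain into $C\log(1/\eta)$ classes $\gamma/2<g\le\gamma$, where $\gamma\ge\eta^m$ is a power of $2$. Apply Lemma 3 with exponent $\epsilon/(2m)$. The values of $u$ in one class then lie in $C_\epsilon\eta^{-\epsilon/2}$ intervals of length $\gamma$.

Within the class, the values at good points are $c\eta\gamma$-separated, and those at bad points are $c\gamma$-separated. So each interval accounts for at most $C/\eta$ good points and $C$ bad points. Summing over the intervals and the classes proves the lemma. ∎

Assume (G), and take $\eta=L^{-a}$ as in Lemma 9. Then $\delta\le\eta^{2m}$ for small $\delta$. Choose $\epsilon$ with $a(1+\epsilon)<1$ and $a\epsilon<b$. For every chain,

$$\sum_i\log(2A(x_i))\le CL^{a(1+\epsilon)}+CL^{a\epsilon+1-b}=o(L)\qquad(\delta\to0).$$

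Hence (7) and (8) again give (9).

### 3.5. Recovery of the conductivity

*End of the proof of Theorem 5.* By interpolation, (9) also holds in $L^\infty(\Omega)$. From (2),

$$|\tilde\sigma-\sigma|\,|\nabla u|^2\le C(|\tilde F-F|+|\nabla v|)\le C_\theta\delta^\theta .$$

This proves the theorem on $K\setminus K_0$. For $x\in K_0$, use the ball of Lemma 5 with $r=\delta^{1/k}$, and the first part of Lemma 4:

$$|\tilde\sigma(x)-\sigma(x)|\le C_{k,\theta}\big(r^{-2m}\delta^\theta+r^k\big)\le C_{k,\theta}\,\delta^{\theta-2m/k}.$$

Both $k$ and $\theta<1$ are arbitrary, so the proof is complete. ∎

*Proof of Theorem 1, part 2.* For a perturbation $\rho$, let $v$ now denote the linearized potential:

$$\Delta v+\nabla\sigma\cdot\nabla v+\nabla\rho\cdot\nabla u=0,\qquad v|_{\partial\Omega}=0 . \tag{10}$$

The equality $dF(\rho)=0$ means that $\rho|\nabla u|^2+p\nabla u\cdot\nabla v=0$. On $\partial\Omega$ this reads $\partial_\nu u\,\partial_\nu v=0$. Hopf's lemma and Lemma 2 give $v=0$ in $\Omega\setminus K$. Eliminating $\rho$ from (10), we find

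$$|\Box v|\le C\big(1+|\nabla^2u|/|\nabla u|\big)|\nabla v| .$$

Thus (6) holds for every $\delta>0$. The proof of (9) uses only (6), the second condition in (3), and the regularity of $v$. Hence $\nabla v=0$, and so $\rho|\nabla u|^2=0$. By Lemma 2, the critical set has empty interior. Therefore $\rho=0$. ∎

## 4. Generic uniqueness for smooth conductivities

We prove Theorem 3 by the usual transversality method (compare [22]).

*Part 1.* Equation (1) shows that the polynomial $P$ in Definition 1 is harmonic. In the plane, $P=\operatorname{Re}\big(\lambda(y_1+iy_2)^j\big)$ with $\lambda\neq0$, and its gradient vanishes only at the origin.

For the other two parts, openness follows from the continuous dependence of $u\in C^2(\overline\Omega)$ on $(\sigma,f)$. Let $\Gamma$ be the Dirichlet Green's function of $-\nabla\cdot(e^\sigma\nabla)$. For $x_0\in\Omega$ and a vector $\mathbf b\ne0$, put $w(y)=\mathbf b\cdot\nabla_x\Gamma(x_0,y)$. This function has the standard dipole singularity: for some $c'\neq0$,

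$$\nabla w(x_0+y)=c'\,\nabla\big((\mathbf b\cdot y)|y|^{-n}\big)+o(|y|^{-n}),\qquad y\to0. \tag{11}$$

*Part 2.* We claim that, as $f$ varies, the vectors $\nabla u(x_0)$ span $\mathbb R^n$ for each $x_0\in\overline\Omega$.

Let $x_0\in\Omega$, and suppose that $\mathbf b\cdot\nabla u(x_0)=0$ for all $f$. Green's formula shows that $w$ has zero Cauchy data on $\partial\Omega$. By Lemma 2, $w=0$ in $\Omega\setminus\{x_0\}$, which contradicts (11). If $x_0\in\partial\Omega$, the tangential gradient can be prescribed. A non-constant $f$ with a maximum at $x_0$ supplies a non-zero normal vector. This proves the claim.

By compactness, there is $l$ such that the gradients corresponding to $\phi_1,\dots,\phi_l$ span $\mathbb R^n$ everywhere in $\overline\Omega$. For any $f_0$, consider the map that sends $(x,a)$ to $\nabla u(x)$, computed with the voltage $f_0+\sum_{j\le l}a_j\phi_j$. It is a submersion both on $\Omega\times\mathbb R^l$ and on $\partial\Omega\times\mathbb R^l$.

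By the parametric transversality theorem, for almost every $a$, zero is a regular value of $\nabla u$ on $\Omega$ and on $\partial\Omega$. On $\Omega$, this is non-degeneracy of the critical points. On $\partial\Omega$, it means that zero is not attained, because $\dim\partial\Omega<n$. This proves density, and Fubini's theorem gives the probabilistic statement.

*Part 3.* Let $x_0\in K$. For $\rho\in C_0^\infty(\Omega'\setminus\{x_0\})$, the solution of (10) satisfies

$$\mathbf b\cdot\nabla v(x_0)=-\int\rho\,e^\sigma\,\nabla u\cdot\nabla w .$$

Suppose that this vanishes for all such $\rho$. Then $\nabla u\cdot\nabla w=0$ in $\Omega'\setminus\{x_0\}$. Let $P$, of degree $j\ge1$, be the lowest homogeneous term of $u-u(x_0)$ at $x_0$. It is a non-zero harmonic polynomial. Letting $y\to0$ in an open cone and using (11), we obtain the polynomial identity

$$|y|^2\,\mathbf b\cdot\nabla P=nj\,(\mathbf b\cdot y)\,P .$$

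The polynomial $|y|^2$ is irreducible over $\mathbb R$, so it divides $P$. This is impossible for a non-zero harmonic polynomial.

Hence the vectors $\nabla v(x_0)$ span $\mathbb R^n$. By compactness, finitely many perturbations $\rho_j$ suffice for all points near $K$. Parametric transversality, applied to $\sigma+\sum a_j\rho_j$ with small $a$, proves that non-degeneracy in $K$ is a dense condition. ∎

## 5. Non-uniqueness for measurable conductivities

We prove Theorem 4 by the Baire category form of convex integration [12, 16]. The nonlinear constraint is preserved by composing with measure-preserving flows, an idea used in [20].

Put $\gamma=e^\sigma$ and $H=\gamma|\nabla u|^2$. Choose a ball $B\Subset V$ and numbers $0<\gamma_-<\gamma_+$ such that $H>0$ and $\gamma_-<\gamma<\gamma_+$ on $\overline B$, and $\log(\gamma_+/\gamma_-)\le\varepsilon$. We work with pairs $z=(E,J)\in\mathbb R^{2n}$ of a field and a current. Ohm's law is the set

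$$\mathcal O=\{(E,qE):E\ne0,\ \gamma_-<q<\gamma_+\}.$$

Take a unit vector $\xi$, a non-zero vector $\mathbf t\perp\xi$, numbers $\gamma_-<q_1<q_2<\gamma_+$, and a real number $j$ with $j^2=q_1q_2|\mathbf t|^2$. The segment joining the two points

$$\big(\mathbf t+j\xi/q_i,\ q_i\mathbf t+j\xi\big)\in\mathcal O,\qquad i=1,2,$$

will be called **admissible**. It is parallel to $(|\mathbf t|^2\xi,-j\mathbf t)$, and along it $E\cdot J=(q_1+q_2)|\mathbf t|^2$ is constant. Let $\mathcal U$ be the union of $\mathcal O$ and all admissible segments. By convexity of the norm,

$$|E|^2\le E\cdot J/\gamma_-,\qquad |J|^2\le\gamma_+\,E\cdot J\quad\text{on }\mathcal U. \tag{12}$$

**Lemma 12.** *The set $\mathcal U$ is open.*

The proof is given in Section 6.

A **subsolution** is a smooth map $z=(\nabla w,J):\overline B\to\mathcal U$ such that $\nabla\cdot J=0$, $J\cdot\nabla w=H$, and $(w,J)=(u,\gamma\nabla u)$ near $\partial B$. One example is $z_*=(\nabla u,\gamma\nabla u)$.

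**Lemma 13.** *Every subsolution $z$ is a weak $L^2$ limit of subsolutions $z_\lambda$ with*

$$\liminf\|z_\lambda-z\|_{L^2}^2\ge\tfrac14\int_B\operatorname{dist}(z,\mathcal O)^2 .$$

*There is also a subsolution different from $z_*$.*

*Proof.* Let $\xi$ be a unit vector, $\beta\perp\xi$, and $\zeta\in C_0^\infty(B)$ with $0\le\zeta\le1$. Put

$$\varphi=-\lambda^{-2}\zeta H\cos(\lambda\xi\cdot x),\qquad X=H^{-1}\big((\partial_\xi\varphi)\beta-(\partial_\beta\varphi)\xi\big).$$

Then $\nabla\cdot(HX)=0$, so the time-one flow $\Phi$ of $X$ preserves the measure $H\,dx$. As $\lambda\to\infty$, we have $X=O(\lambda^{-1})$ and $\xi\cdot X=O(\lambda^{-2})$. Thus the phase $\lambda\xi\cdot x$ changes by $O(\lambda^{-1})$ along the flow. Since $(\beta\otimes\xi)^2=0$, it follows that

$$D\Phi=I+\zeta\cos(\lambda\xi\cdot x)\,\beta\otimes\xi+O(\lambda^{-1}).$$

Define $w_\lambda=w\circ\Phi$ and $J_\lambda=(\det D\Phi)(D\Phi)^{-1}J\circ\Phi$. The Piola identity gives $\nabla\cdot J_\lambda=0$. Also, $J_\lambda\cdot\nabla w_\lambda=(\det D\Phi)\,H\circ\Phi=H$. Finally,

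$$z_\lambda=z+\zeta\cos(\lambda\xi\cdot x)\,\big((\beta\cdot\nabla w)\xi,\,-(\xi\cdot J)\beta\big)+O(\lambda^{-1}). \tag{13}$$

Suppose that $z(x_0)\notin\mathcal O$, so that $z(x_0)$ lies on an admissible segment. Take $\xi$ from that segment, and let $\beta$ be a multiple of its vector $\mathbf t$. At $x_0$, the oscillation in (13) is then parallel to the segment. Choose $\beta$ so that its amplitude equals $\operatorname{dist}(z(x_0),\mathcal O)$. This does not exceed the distance to either endpoint. By Lemma 12, $z_\lambda$ is a subsolution if $\zeta$ is supported in a small enough ball around $x_0$ and $\lambda$ is large. If $z(x_0)\in\mathcal O$, take $\beta=0$.

By Vitali's theorem, finitely many disjoint balls of this kind cover all of $B$ except for a set of arbitrarily small measure. Perturb $z$ in each of them, with $\zeta=1$ on most of the ball. Since $\cos^2$ has mean $1/2$, the first statement follows.

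For the second statement, apply (13) to $z_*$ with a small $\beta\neq0$ and with $\zeta\,\xi\cdot\nabla u\not\equiv0$. ∎

*Proof of Theorem 4.* Let $\mathcal X$ be the weak $L^2$ closure of the set of subsolutions. By (12), it is a compact metrizable space. The $L^2$ norm is lower semicontinuous on $\mathcal X$, so its points of continuity are dense. Since $\mathcal X\ne\{z_*\}$, there is a point of continuity $z\ne z_*$. Every sequence in $\mathcal X$ that converges weakly to $z$ converges strongly.

Take subsolutions $z_k\to z$. Lemma 13 provides subsolutions $z_k'\rightharpoonup z$ with

$$\|z_k'-z_k\|_{L^2}^2\ge\tfrac15\int_B\operatorname{dist}(z_k,\mathcal O)^2 .$$

The left-hand side tends to zero. Hence $z=(E,J)$ lies in $\overline{\mathcal O}$ and satisfies $E\cdot J=H>0$ almost everywhere. So $J=\tilde\gamma E$ for a measurable $\tilde\gamma$ with $\gamma_-\le\tilde\gamma\le\gamma_+$.

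We have $E=\nabla\tilde u$ with $\tilde u-u\in H_0^1(B)$. The field $J$, extended by $\gamma\nabla u$ outside $B$, is divergence free in $\Omega$. Extend $\tilde u$ by $u$ and $\tilde\gamma$ by $\gamma$, and put $\tilde\sigma=\log\tilde\gamma$. Then $\tilde u$ is the potential for $\tilde\sigma$, and $F(\tilde\sigma)=H$. If $\tilde\sigma$ were equal to $\sigma$, uniqueness for (1) would give $z=z_*$. ∎

## 6. Proofs of some lemmas

### 6.1. Proof of Lemma 5

By Lemma 2, $u-u(x)$ has a finite order of vanishing at each $x\in K_0$. By compactness, there is $m\ge2$ with $\sum_{j=1}^m|\nabla^ju|\ge c$ on $K_0$. This gives $\omega(x,r)\ge cr^m$.

Suppose that the second statement fails along a sequence $x_i\in K_0$, $r_i\to0$, with constants $c_0$ tending to zero. On the unit ball, put

$$U_i(y)=\frac{u(x_i+r_iy)-u(x_i)}{\omega(x_i,r_i)} .$$

Then $U_i(0)=0$, $\sum_{j=1}^m|\nabla^jU_i(0)|=1$, and $|\nabla^{m+1}U_i|\le Cr_i$. A subsequence converges in $C^2$ to a polynomial $P\ne0$ with $P(0)=0$. Since $|\Delta U_i|\le Cr_i|\nabla U_i|$, the polynomial $P$ is harmonic.

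By the maximum principle, $P<0$ on a non-empty open subset of the unit ball. This subset contains a closed ball on which $\nabla P\ne0$. On that fixed ball, $U_i\le-c$ and $|\nabla U_i|\ge c$ for large $i$. After rescaling, this is a contradiction. ∎

### 6.2. Proof of Lemma 6

If $x\in K\setminus K_0$, then $R(x)\ge c$ and $|\nabla u|\ge c$ on $B(x,R(x))$. Both statements are then clear for small $\eta$. Let $x\in K_0$.

If $x$ is good, Lemma 5 gives a point of $B(x,\eta)$ at which $|\nabla u|\ge c_0\eta^{m-1}$. All values of $|\nabla u|$ on $B(x,R(x))$ are comparable, which proves the first statement.

For the second, put $g=|\nabla u(x)|$ and $\omega_2=\sum_{j=2}^m\eta^j|\nabla^ju(x)|$. By Lemma 5, $\eta^m\le C(\eta g+\omega_2)$. Taylor's formula therefore gives, for $y\in B(x,\eta)$,

$$\eta\,|\nabla u(y)-\nabla u(x)|\le C(\omega_2+\eta^{m+1})\le C(\omega_2+\eta^2g).$$

If $\omega_2\le c\eta g$ with a sufficiently small $c$, and $\eta$ is small, this implies $R(x)\ge\eta$. So at a bad point $\omega_2>c\eta g$. Hence $\omega(x,\sqrt\eta)\ge\omega_2/\eta\ge cg$. ∎

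### 6.3. Proof of Lemma 8

Write $R=R(x)$. Denote points near $x$ by $x+Ry$, and put

$$y_1=y\cdot\mathbf e(x),\qquad \phi=y_1+\kappa|y| .$$

Let $\psi$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,-\kappa/4]$ and to $1$ on $[-\kappa/8,\infty)$. For $\lambda>0$, define the Lipschitz weight

$$\chi=(\kappa/8-\phi)_+\,\psi(y_1)\,e^{-\lambda y_1}.$$

It is supported in $|y|\le3/8$, and $\chi\ge c_\lambda>0$ on $B_x$. Let $S$ be the set where $|y|\le1/2$ and $y_1\le-\kappa/8$.

By Definition 2, both $\mathbf e(x)$ and $\nabla_y\phi$ are within $2\kappa$ of $\mathbf e$ on $B(x,R)$. Thus (5) gives

$$-R\,Q\cdot\nabla\chi\ge\kappa\lambda\,\chi|\nabla v|^2-C_\lambda\mathbf 1_S|\nabla v|^2 .$$

On the other hand, (4) and (6) give

$$R\,|\nabla\cdot Q|\le C\big(|\nabla v|^2+\delta^2\eta^{-8m}\big)$$

on the support of $\chi$ in $\Omega$. On $\partial\Omega$, we have $|Q|\le C\delta^2$ by (3). Applying the divergence theorem to $\chi Q$ in $\Omega$, we get

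$$\kappa\lambda\int_\Omega\chi|\nabla v|^2\le C\int_\Omega\chi|\nabla v|^2+C_\lambda\Big(\int_{\Omega\cap S}|\nabla v|^2+\delta^2\eta^{-8m}\Big).$$

Fix $\lambda$ large enough to absorb the first term on the right. Then

$$N(x)\le C\big(\|\nabla v\|_{L^2(\Omega\cap S)}+\delta\eta^{-4m}\big).$$

On $S$, Definition 2 gives

$$u-u(x)\le R\,|\nabla u(x)|\,\big(y_1+\tfrac\kappa8|y|\big)\le-h(x).$$

Also, $R(x')\ge R/2$ for $x'\in S$. So $S\cap K$ is covered by at most $C$ balls $B_{x'}$ with $x'\in K$ and $u(x')\le u(x)-h(x)$. On the rest of $\Omega\cap S$ we have $|\nabla v|\le\delta$. The lemma follows. ∎

### 6.4. Proof of Lemma 9

Put $d=\sqrt\eta$ and $W=W(u(x)-h(x))$. The function $\omega(x,r)$ increases with $r$. So, by Lemma 5, for every $r\in[d,r_0]$ the ball $B(x,r)$ contains a ball $B_r'$ of radius $c_0r$ on which $u\le u(x)-h(x)$. By (7),

$$\|\nabla v\|_{L^2(B'_r)}\le C\eta^{-n}W . \tag{14}$$

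Since $B_x\subset B(x,d)$, it suffices to bound $|\nabla v|$ on $B(x,d)$.

*Part 1.* Here $d^k=\delta\le W$. The claim follows from (14) with $r=d$ and the first part of Lemma 4.

*Part 2.* Let $w$ be a component of $\nabla v$. By Lemma 1, $|\partial^\alpha w|\le M^{|\alpha|+1}(\alpha!)^s$ on the $r_0$-neighborhood of $K_0$, with $M\ge1$ independent of $\tilde\sigma$. Put

$$k=\lceil L\rceil,\qquad \varrho=(2enM\,k^{s-1})^{-1}.$$

Since $a/2>s-1>0$, we have $d\le\varrho\le r_0$ for large $L$.

Let $T$ be the Taylor polynomial of $w$ at $x$, of degree less than $k$. For $|\alpha|\le k$, we have $|\partial^\alpha w|/\alpha!\le M(Mk^{s-1})^{|\alpha|}$. Therefore

$$|T|\le2M\ \text{ on }\Delta(x,2\varrho),\qquad |w-T|\le Me^{-k}\le M\delta\ \text{ on }B(x,\varrho). \tag{15}$$

For $r\in[d,\varrho]$, choose an axis-parallel cube $I_r\subset B'_r$ of side $c_0r/\sqrt n$. Expansion in Legendre polynomials, together with $\sum_{j<k}(2j+1)=k^2$, gives

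$$\sup_{I_r}|T|\le k^n|I_r|^{-1/2}\|T\|_{L^2(I_r)} .$$

By (14) and (15), the right-hand side is at most $\mu:=Ck^n\eta^{-2n}W$, for all these $r$. We may assume that $\mu\ge\delta$.

Put $A_i=\max\big(\mu,\sup_{\Delta(x,2^{-i}\varrho)}|T|\big)$ for $i\ge-1$. As long as $i\geq0$ and $2^{-i}\varrho\ge d$, the second part of Lemma 4 gives

$$A_i/\mu\le(A_{i-1}/\mu)^{1-\vartheta}.$$

By (15), $A_{-1}/\mu\le2M/\delta$. Iterating up to the last such $i$, we obtain

$$\sup_{B(x,d)}|T|\le\mu\,(2M/\delta)^{\tau},\qquad \tau=(d/\varrho)^{\beta},\qquad\beta=-\log_2(1-\vartheta)>0 .$$

Now $\tau\le CL^{-\beta(a/2-s+1)}$, and $\mu\le L^CW$. Together with (15), this proves the claim for any $0<b<\min\{1,\beta(a/2-s+1)\}$. ∎

### 6.5. Proof of Lemma 12

Suppose that, for a unit vector $\xi$, the components of $E$ and $J$ orthogonal to $\xi$ are $\mathbf t\ne0$ and $\mu\mathbf t$. Put $j=J\cdot\xi$ and

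$$\Pi(q)=|\mathbf t|^2q^2-(E\cdot J)\,q+j^2 .$$

By Vieta's formulas, $(E,J)$ is an interior point of an admissible segment with normal $\xi$ exactly when $\Pi$ has roots $\gamma_-<q_1<\mu<q_2<\gamma_+$.

At such a point, $J-\mu E$ is a non-zero multiple of $\xi$, because $E$ and $J$ are not parallel. For a nearby pair, keep the same $\mu$ and define $\xi$ by the direction of the new vector $J-\mu E$. The roots vary continuously, so the nearby pair belongs to $\mathcal U$.

It remains to consider pairs $(E,J)$ near a point $(E_0,q_0E_0)\in\mathcal O$. Parallel pairs lie in $\mathcal O$. Otherwise, let $\alpha>0$ be the small angle between $E$ and $J$. Choose $\xi$ in their plane, at the angle $\pi/4-\alpha/2$ to $E$ and $\pi/4+\alpha/2$ to $J$. Then

$$\mu=\frac{|J|}{|E|}\,\frac{1+\sin\alpha}{\cos\alpha},\qquad \Pi(\mu)=|J|^2-\mu\,E\cdot J=-|J|^2\sin\alpha<0 .$$

So $\Pi$ has real roots on both sides of $\mu$. As $(E,J)\to(E_0,q_0E_0)$, the polynomial $\Pi$ tends to $\frac12|E_0|^2(q-q_0)^2$. Thus both roots lie in $(\gamma_-,\gamma_+)$ for pairs close enough to $(E_0,q_0E_0)$. ∎

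## 7. Remarks

1. We have not settled the case $n\ge3$ with arbitrary $C^\infty$ conductivities and an arbitrary voltage. Nor do we know whether the Gevrey order $3/2$ is optimal. Gevrey regularity is a classical remedy for singular coefficients in hyperbolic equations [11], so some restriction of this type may be genuine.

2. The uniqueness statements for $C^\infty$ conductivities remain valid if all non-simple critical points in $K$ lie on a single level $\{u=t_0\}$. Indeed, for equal data (3) holds with every $\delta>0$. A chain starting below a level $t<t_0$ stays in $K\cap\{u\le t\}$, where the proof of Lemma 10 applies. Hence $\nabla v=0$ where $u<t_0$. Replacing $f$ by $-f$ gives the same where $u>t_0$. The remaining level set has empty interior, so $v=0$ and $\tilde\sigma=\sigma$. A smooth counterexample would therefore need non-simple critical points on two different levels.

3. The injectivity results of [18] concern $L^2$ perturbations and data on a subregion, and rely on the ellipticity supplied by several measurements. With one measurement and $p>1$, the linearization is not elliptic. Part 2 of Theorem 1 concerns smooth perturbations and uses the data up to the boundary.

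4. The Lorentzian geometry determined by $G$ near a non-degenerate critical point is that of the *Morse spacetimes* used to model topology change in relativity (see, e.g., [13]).
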